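\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathfrak{V}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LP}{\mathbb{LP}}
\newcommand{\ty}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\im}{Im}

\title{Minimal Subnets and the Chow Class of Linked Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esteves and de Le\'on proved, by means of a tiling of a simplex by polymatroid
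polytopes, that a linked projective space has the Chow class of the small
diagonal. We give a short proof from the definitions. A general product of
linear subspaces of complementary dimension meets the space in one reduced
point, and that point is found by linear algebra.
\end{abstract}

\maketitle

When a family of smooth varieties acquires a reducible fiber, a linear series
on the general member may have infinitely many limits, obtained from one
another by twisting along the components of that fiber. What becomes of the
projective space of divisors of the series?

Building on the limit linear series of Eisenbud and Harris \cite{EH} and of
Osserman \cite{O19}, Esteves, Santos and Vital \cite{ESV1,ESV2} answered this
question in terms of quivers. The limit spaces of sections $V_v$ form a
representation $\V$ of a \textit{$\Z^n$-quiver}, of a kind they call an
\textit{exact finitely generated linked net}. The limit divisors come from the
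points of the \textit{linked projective space} $\LP(\V)$, which parametrizes
the compatible choices of a line in each $V_v$. Although the quiver is
infinite, $\V$ has a finite minimum set of generators $H$, and $\LP(\V)$ is a
closed subscheme of $\prod_{v\in H}\PP(V_v)$.

For a net that comes from a degeneration, $\LP(\V)$ is the special fiber of a
Mustafin variety \cite{CHSW}, hence a flat limit of the small diagonal. Whether
every linked projective space is such a limit is asked in \cite{EL,DEV}. The
main theorem of Esteves and de Le\'on \cite{EL} says that the Chow class is no
obstruction.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.}
\textit{Consider an exact finitely generated linked net $\V$ over a
$\Z^n$-quiver, with vector spaces of dimension $r+1\geq 1$ over any field. Its
minimum set of generators $H$ is convex, $\LP(\V)$ has pure dimension $r$, and
$$[\LP(\V)]=\sum_{q\in\Omega_r(\Z)}\ \prod_{v\in H}h_v^{r-q(v)}
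\quad\text{in}\quad A^*\Big(\prod_{v\in H}\PP(V_v)\Big).$$
Here $h_v$ is the hyperplane class of the factor $\PP(V_v)$, and $\Omega_r(\Z)$
is the set of functions $q\colon H\to\Z_{\geq0}$ with $\sum_v q(v)=r$.}
\medskip

The proof in \cite{EL} works one component at a time. It takes from \cite{ESV2}
the reducedness of $\LP(\V)$ and the list of its components, and from Li
\cite{Li} the class of each component. To add up these classes, it attaches a
polytope to each component, classifies the interior faces of these polytopes,
and shows that they tile a simplex, using results of Amini and Esteves
\cite{AE}. De Le\'on, Esteves and Vital \cite{DEV} have since computed the whole
Hilbert polynomial, with the same tiling as an ingredient.

The purpose of this paper is to prove the theorem without any of these tools.
The coefficient indexed by $q$ counts the points of $\LP(\V)$ in
$\prod\PP(L_w)$, for general subspaces $L_w\subseteq V_w$ of codimension $q(w)$.
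Pull all these conditions back to each $V_v$ by the maps
$\varphi^v_w\colon V_v\to V_w$ of the net:
$$K_v:=\{s\in V_v\mid \varphi^v_w(s)\in L_w\text{ for all }w\in H\}.$$
The $K_v$ are carried into one another by the maps, and they are nonzero, being
defined by $r$ linear equations in $r+1$ unknowns. The key observation is that
\textit{a minimal collection of subspaces with these two properties consists of
lines}. This produces an intersection point. It is reduced because the
equations are linear, and unique because $\varphi^v_u\varphi^u_v=0$ for
$u\neq v$.

The paper is arranged as follows.

Section~\ref{sec:nets} contains the definitions and three short lemmas. One of
them gives the convexity of $H$, obtained in \cite[Lem.~2.5]{EL} through a study
of extreme vertices.

Section~\ref{sec:subnets} proves the key observation,
Proposition~\ref{prop:minimal}. Its closest antecedent is the description by
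Esteves, Santos and Vital \cite{ESV2} of linked nets of dimension one as being
generated by pairwise neighboring vertices. What we add is that minimality
alone forces both this structure and dimension one.

Section~\ref{sec:LP} shows that $\LP(\V)$ has a dense open subscheme made of
open subsets of the $\PP(V_v)$, and then proves the theorem. The density is
known from \cite{ESV2}, and has analogues for linked Grassmannians in the work
of Osserman \cite{O06} and of He and Zhang \cite{HZ}. We reprove it by writing
down a curve through each point. In the final count, the use of linearity is the
familiar reason why the varieties in \cite{Li} are multiplicity-free, and the
uniqueness step is a geometric counterpart of the separation in
\cite[Lem.~4.1]{EL}.

Beyond the definitions, we use only the Chow ring of a product of projective
spaces and the fact that a transverse intersection point counts once. The tiling
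of \cite{EL} is of independent interest, and is neither used nor reproved here.

\section{$\Z^n$-quivers and linked nets.}\label{sec:nets}

\subsection{$\Z^n$-quivers.}

Let $Q$ be a quiver whose arrows are divided into $n+1$ classes, the
\textit{arrow types}, and let $T$ be the set of these classes. The \textit{type}
of a path is the vector in $\Z^T$ that counts its arrows in each class. The path
is \textit{admissible} if this vector has a zero entry. Write $e_\fa$, for
$\fa\in T$, for the standard basis of $\Z^T$, and put $\one:=\sum e_\fa$. One
calls $Q$ a \textit{$\Z^n$-quiver} if each vertex is the origin of exactly one
arrow of each type, any vertex can be reached from any other by an admissible
path, and two paths with the same origin have the same end precisely when their
types differ by a multiple of $\one$.

Once a base vertex is chosen, these axioms identify the set of vertices with
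$\Z^T/\Z\one$, the arrow of type $\fa$ going from $v$ to $v+e_\fa$. If $n=0$
there is only one vertex and the theorem is obvious, so we assume $n\geq1$.

All admissible paths from $u$ to $v$ have the same type $\ty(u,v)$, namely the
representative of $v-u$ whose least entry is $0$. Let $d(u,v)$ be their length.
For any three vertices,
\begin{equation}\label{eq:delta}
\ty(u,v)+\ty(v,w)=\ty(u,w)+\delta(u,v,w)\,\one
\end{equation}
for an integer $\delta(u,v,w)\geq0$. It vanishes exactly when the concatenation
of admissible paths from $u$ to $v$ and from $v$ to $w$ is admissible, and then
$d(u,w)=d(u,v)+d(v,w)$.

Distinct vertices $u$ and $v$ are \textit{neighbors} if every entry of
$\ty(u,v)$ is $0$ or $1$, or equivalently, if $\ty(u,v)+\ty(v,u)=\one$.

\begin{lem}\label{lem:neighbors}
Let $u$ and $v$ be neighbors, and let $w$ be any vertex.
\begin{enumerate}
\item Either $\delta(u,v,w)=0$ or $\delta(v,u,w)=0$.
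\item If $d(w,u)\leq d(w,v)$, then $\delta(w,u,v)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Adding instances of \eqref{eq:delta} and using $\ty(u,v)+\ty(v,u)=\one$, we get
$$\delta(u,v,w)+\delta(v,u,w)=1\qquad\text{and}\qquad
\delta(w,u,v)+\delta(w,v,u)=1.$$
The first equality gives (1). The second gives (2), since $\delta(w,v,u)=0$
would imply $d(w,u)>d(w,v)$.
\end{proof}

A vertex $v$ belongs to the \textit{hull} $P(G)$ of a set of vertices $G$ if,
for every $\fa\in T$, some path from a vertex of $G$ to $v$ has no arrow of type
$\fa$. Clearly $G\subseteq P(G)$. The set $G$ is \textit{convex} if $P(G)=G$.

\subsection{Linked nets.}

Let $\V$ be a representation of $Q$ by vector spaces $V_v$ of dimension
$r+1\geq1$ over a field $\kk$, and write $\varphi_\gamma$ for the composite map
along a path $\gamma$. It is a \textit{linked net} if the following hold.
\begin{enumerate}
\item[(N1)] The maps along two admissible paths with the same origin and the
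same end differ by a nonzero scalar factor.
\item[(N2)] The map along a non-admissible path is zero.
\item[(N3)] If two admissible paths $\gamma_1$ and $\gamma_2$ have the same
origin and share no arrow type, then
$\ker\varphi_{\gamma_1}\cap\ker\varphi_{\gamma_2}=0$.
\end{enumerate}

For all vertices $u$ and $v$, fix an admissible path from $u$ to $v$ and let
$\varphi^u_v\colon V_u\to V_v$ be its map. Thus $\varphi^v_v$ is the identity.
By (N1) and (N2),
\begin{equation}\label{eq:comp}
\varphi^v_w\varphi^u_v=
\begin{cases}
c\,\varphi^u_w\ \text{ for some }c\in\kk^*&\text{if }\delta(u,v,w)=0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular,
\begin{equation}\label{eq:back}
\varphi^v_u\varphi^u_v=0\quad\text{whenever }u\neq v.
\end{equation}

The net is \textit{exact} if $\ker\varphi^v_u=\im\varphi^u_v$ whenever $u$ and
$v$ are neighbors. A set of vertices $G$ \textit{generates} $\V$ if for every
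vertex $v$ there is $z\in G$ such that $\varphi^z_v$ is surjective, that is,
bijective. The net is \textit{finitely generated} if some finite set generates
it.

From now on, $\V$ is an exact finitely generated linked net. Exactness will be
invoked only once, in Proposition~\ref{prop:dense}.

\begin{rem}
These are the definitions given in the introduction of \cite{EL}. In
\cite{ESV1} and \cite[\S2.3]{EL}, the vanishing in (N2) is imposed only on paths
of type $\one$, and finite generation only asks that each $V_v$ be the sum of
the images of the spaces at a fixed finite set of vertices. The resulting
notions are the same, by \cite[Lem.~6.1 and Prop.~6.4]{ESV1}.
\end{rem}

\subsection{The minimum set of generators.}

Put
$$H:=\{v\mid \varphi^u_v\text{ is not bijective for any vertex }u\neq v\}.$$

\begin{lem}\label{lem:H}
The set $H$ is finite and convex. It generates $\V$ and is contained in every
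generating set, so it is the minimum set of generators of $\V$.
\end{lem}

\begin{proof}
Every generating set contains $H$, by the definition of $H$. Let $G$ be a finite
generating set, minimal for inclusion, and suppose there is $v\in G-H$. Choose
$u\neq v$ with $\varphi^u_v$ bijective, and then $z\in G$ with $\varphi^z_u$
bijective. By \eqref{eq:back} we have $z\neq v$. By \eqref{eq:comp}, the map
$\varphi^z_v$ is bijective, and hence $\varphi^z_w$ is bijective whenever
$\varphi^v_w$ is. So $G-\{v\}$ generates $\V$, a contradiction. Thus $G=H$.

Now let $v\in P(H)$. To prove that $v\in H$, it suffices to show that
$\varphi_\beta$ is not bijective for any arrow $\beta$ ending at $v$. Let $\fa$
be the type of $\beta$, and let $\gamma$ be a path from some $z\in H$ to $v$
with no arrow of type $\fa$. Let $\gamma'$ be the translate of $\gamma$ going
from $z-e_\fa$ to $v-e_\fa$, and let $\alpha$ be the arrow from $z-e_\fa$ to
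$z$. Since $z\in H$, there is a nonzero $s\in\ker\varphi_\alpha$. By (N3), we
have $\varphi_{\gamma'}(s)\neq0$. The paths $\beta\gamma'$ and $\gamma\alpha$
have the same origin and the same type, so their maps have the same kernel, by
(N1) or (N2). Therefore $\varphi_\beta$ kills $\varphi_{\gamma'}(s)$.
\end{proof}

\begin{lem}\label{lem:far}
If $u,v\in H$ are distinct and are not neighbors, there is $z\in H-\{u,v\}$ such
that $\ker\varphi^z_u\cap\ker\varphi^z_v=0$.
\end{lem}

\begin{proof}
The representative $\ty(u,v)-\one$ of $v-u$ has both a positive and a negative
entry. Write it as $m^+-m^-$, where $m^+$ and $m^-$ are nonzero nonnegative
vectors with disjoint supports, and put $y:=u-m^-=v-m^+$. Then $\ty(y,u)=m^-$
and $\ty(y,v)=m^+$. So $y\neq u,v$, and (N3) gives
$$\ker\varphi^y_u\cap\ker\varphi^y_v=0.$$
Choose $z\in H$ with $\varphi^z_y$ bijective. By \eqref{eq:comp}, this map
carries $\ker\varphi^z_u\cap\ker\varphi^z_v$ into the intersection displayed,
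so $\ker\varphi^z_u\cap\ker\varphi^z_v=0$.

If $z=u$, then $\varphi^y_u=0$ by \eqref{eq:back}. Then $\varphi^y_v$ is
injective, hence bijective, which is impossible because $v\in H$. Likewise,
$z\neq v$.
\end{proof}

\section{Minimal subnets.}\label{sec:subnets}

\begin{defn}
In this paper, a \textit{subnet} is a collection $\K=(K_v)_{v\in H}$ of
\textit{nonzero} subspaces $K_v\subseteq V_v$ such that
$\varphi^u_v(K_u)\subseteq K_v$ for all $u,v\in H$. It is \textit{minimal} if it
contains no other subnet. A vertex $v\in H$ is a \textit{source} of $\K$ if
$\varphi^u_v(K_u)=0$ for every $u\in H-\{v\}$.
\end{defn}

Since $\sum_{v\in H}\dim K_v$ is finite, every subnet contains a minimal one.

\begin{prop}\label{prop:minimal}
Let $\K$ be a minimal subnet and $\Delta$ its set of sources.
\begin{enumerate}
\item Any two distinct vertices of $\Delta$ are neighbors.
\item For each $w\in H$, the space $K_w$ is a line, and $K_w=\varphi^v_w(K_v)$
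for some $v\in\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
If $u$ and $v$ are sources, then
$0\neq K_z\subseteq\ker\varphi^z_u\cap\ker\varphi^z_v$ for every
$z\in H-\{u,v\}$. So (1) follows from Lemma~\ref{lem:far}.

For each $v\in H$, put
$$N_v:=\sum_{u\in H-\{v\}}\varphi^u_v(K_u)\subseteq K_v.$$
If we replace $K_v$ by a nonzero subspace of $K_v$ containing $N_v$, we still
have a subnet. By minimality, $K_v$ is therefore a line if $v\in\Delta$, and
$K_v=N_v$ if $v\notin\Delta$.

Fix $w\in H$. For $v\in H-\Delta$, the equality $K_v=N_v$ and \eqref{eq:comp}
express $\varphi^v_w(K_v)$ as the sum of the spaces $\varphi^u_w(K_u)$ over the
$u\in H-\{v\}$ with $\delta(u,v,w)=0$. Each such $u$ satisfies $d(u,w)>d(v,w)$.
Start from $K_w=\varphi^w_w(K_w)$ and make this substitution repeatedly. As $H$
is finite, the process stops, and leaves
$$K_w=\sum_{v\in\Delta}\varphi^v_w(K_v).$$

At most one term of this sum is nonzero. Indeed, let $u,v\in\Delta$ be distinct.
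By (1) and Lemma~\ref{lem:neighbors}(1), we may assume $\delta(u,v,w)=0$, after
exchanging $u$ and $v$ if necessary. Then
$\varphi^u_w(K_u)=\varphi^v_w\varphi^u_v(K_u)=0$, because $v$ is a source. Hence
the nonzero space $K_w$ is the image of the line $K_v$ for a single
$v\in\Delta$, which proves (2).
\end{proof}

\section{The linked projective space.}\label{sec:LP}

Put $\PP:=\prod_{v\in H}\PP(V_v)$. As in \cite[\S4.1]{EL}, the \textit{linked
projective space} $X:=\LP(\V)$ is the closed subscheme of $\PP$ with equations
\begin{equation}\label{eq:LP}
\varphi^u_w(s_u)\wedge s_w=0\qquad\text{for }u,w\in H.
\end{equation}

An extension of $\kk$ preserves the hypotheses on $\V$, the set $H$, the
dimensions of the components of $X$, and the class of $X$ in
$A^*(\PP)=\Z[h_v\mid v\in H]/(h_v^{r+1}\mid v\in H)$. So we assume that $\kk$ is
algebraically closed, and by a point we mean a closed point.

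The points of $X$ are the subnets that consist of lines. Such subnets are
obviously minimal. By Proposition~\ref{prop:minimal}, therefore, \textit{the
points of $X$ are exactly the minimal subnets}.

\subsection{A dense open subscheme.}

For each $v\in H$, consider the open set
$$U_v:=\{[s]\in\PP(V_v)\mid\varphi^v_w(s)\neq0\text{ for all }w\in H\},$$
and let $X_v$ be the open subscheme of $X$ lying over $U_v$. Over $U_v$, the
equations \eqref{eq:LP} with $u=v$ define the graph of a morphism, namely the
image of the embedding
\begin{equation}\label{eq:chart}
U_v\longrightarrow\PP,\qquad [s]\longmapsto\big([\varphi^v_w(s)]\big)_{w\in H}.
\end{equation}
The other equations vanish identically on this graph, by \eqref{eq:comp}. Thus
\eqref{eq:chart} is an isomorphism of schemes from $U_v$ onto $X_v$. In
particular, the open subscheme $X^\circ:=\bigcup_{v\in H}X_v$ of $X$ is smooth
of dimension $r$ at each of its points.

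\begin{prop}\label{prop:dense}
The open subscheme $X^\circ$ is dense in $X$. Consequently, $X$ has pure
dimension $r$, and $\dim(X-X^\circ)<r$.
\end{prop}

\begin{proof}
Let $\M=(M_v)_{v\in H}$ be a point of $X$ and $\Delta$ its set of sources. By
Proposition~\ref{prop:minimal}, the set $\Delta$ is nonempty and consists of
pairwise neighbors. Fix $z\in\Delta$. For $u\in\Delta-\{z\}$, exactness gives
$M_u\subseteq\ker\varphi^u_z=\im\varphi^z_u$. So for each $u\in\Delta$,
including $u=z$, we may choose $x_u\in V_z$ such that $\varphi^z_u(x_u)$ spans
$M_u$. Put
$$s(\lambda):=\sum_{u\in\Delta}\lambda^{d(z,u)}x_u\in V_z[\lambda].$$

Let $w\in H$, and choose $v\in\Delta$ with $M_w=\varphi^v_w(M_v)$, as in
Proposition~\ref{prop:minimal}. Then $\varphi^v_w\varphi^z_v(x_v)$ spans $M_w$.
By \eqref{eq:comp}, it follows that $\varphi^z_w$ is a nonzero multiple of
$\varphi^v_w\varphi^z_v$, and that $\varphi^z_w(x_v)$ spans $M_w$. On the other
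hand, let $u\in\Delta-\{v\}$ satisfy $d(z,u)\leq d(z,v)$. Then $\delta(z,u,v)=0$
by Lemma~\ref{lem:neighbors}(2), so $\varphi^z_v(x_u)\in\varphi^u_v(M_u)=0$,
whence $\varphi^z_w(x_u)=0$. Therefore
$$p_w(\lambda):=\lambda^{-d(z,v)}\varphi^z_w(s(\lambda))$$
is a polynomial in $\lambda$, and $p_w(0)=\varphi^z_w(x_v)$ spans $M_w$.

The map $\lambda\mapsto([p_w(\lambda)])_{w\in H}$ is a morphism on the open
neighborhood of $0$ in $\mathbb{A}^1$ where no $p_w$ vanishes. It sends $0$ to
$\M$, and every other $\lambda$ to the point of $X_z$ corresponding to
$[s(\lambda)]\in U_z$. So $\M$ lies in the closure of $X^\circ$.
\end{proof}

\subsection{The Chow class.}

\begin{thm}\label{thm:main}
Consider an exact finitely generated linked net $\V$ over a $\Z^n$-quiver, with
vector spaces of dimension $r+1\geq1$ over any field. Its minimum set of
generators $H$ is convex, $\LP(\V)$ has pure dimension $r$, and
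$$[\LP(\V)]=\sum_{q\in\Omega_r(\Z)}\ \prod_{v\in H}h_v^{r-q(v)}
\quad\text{in}\quad A^*\Big(\prod_{v\in H}\PP(V_v)\Big).$$
\end{thm}

\begin{proof}
The first two assertions are in Lemma~\ref{lem:H} and
Proposition~\ref{prop:dense}. The class of $X=\LP(\V)$ is thus a linear
combination of the monomials displayed. The coefficient indexed by
$q\in\Omega_r(\Z)$ is the intersection number of $X$ with
$$L:=\prod_{w\in H}\PP(L_w),$$
where $L_w\subseteq V_w$ is a subspace of codimension $q(w)$. Take the $L_w$
general. Then $L$ is cut out by $r$ general members of base-point-free linear
systems on $\PP$. Since $\dim X=r$ and $\dim(X-X^\circ)<r$, the scheme
$Z:=X\cap L$ is finite and contained in $X^\circ$. We show that $Z$ is a single
reduced point. Then $L$ meets $X$ transversally at one smooth point, and the
coefficient is $1$.

For each $v\in H$, put
$$K_v:=\{s\in V_v\mid\varphi^v_w(s)\in L_w\text{ for all }w\in H\}
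\subseteq L_v.$$
This subspace has codimension at most $\sum_w q(w)=r$ in $V_v$, so it is
nonzero. By \eqref{eq:comp}, we have $\varphi^u_v(K_u)\subseteq K_v$ for all
$u,v\in H$. Thus the $K_v$ form a subnet. A minimal subnet contained in it is a
point of $X$, by Proposition~\ref{prop:minimal}, and this point lies in $L$.
Hence $Z\neq\emptyset$.

The isomorphism \eqref{eq:chart} identifies the scheme $Z\cap X_v$ with
$\PP(K_v)\cap U_v$, an open subscheme of the projective space $\PP(K_v)$. As $Z$
is finite, whenever $Z$ meets $X_v$ the space $K_v$ is a line, this line belongs
to $U_v$, and $Z\cap X_v$ is one reduced point.

Finally, suppose that $Z$ meets both $X_u$ and $X_v$, with $u\neq v$. Then $K_u$
and $K_v$ are lines belonging to $U_u$ and $U_v$, so $\varphi^u_v(K_u)=K_v$ and
$\varphi^v_u(K_v)=K_u$. This contradicts \eqref{eq:back}. So $Z$ meets exactly
one of the open sets $X_v$, which cover it, and hence $Z$ is a single reduced
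point.
\end{proof}

\end{document}
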